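\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\e{\mathrm{e}}
\def\ii{\mathrm{i}}
\def\dd{\mathrm{d}}
\def\one{\mathbf{1}}
\def\ve{\varepsilon}
\def\DA{\mathrm{DA}}
\def\cG{\mathcal{G}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cX{\mathcal{X}}
\def\sN{\mathsf{N}}
\def\sY{\mathsf{Y}}
\def\sS{\mathsf{S}}
\def\sU{\mathsf{U}}
\def\tod{\overset{\mathrm{d}}{\longrightarrow}}

\begin{document}
\title{Domains of attraction for random walks\\ with reinforced memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

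\begin{abstract}
We consider the two random walks with a memory of preferential attachment type introduced by Baur, with an arbitrary step law on $\R^d$, and we determine all step laws for which they have a scaling limit. There are exactly three classes, separated by an explicit exponent $\kappa\in(0,1)$, and in each class we prove convergence in the Skorokhod space. The subcritical class consists of the $\alpha$-stable domains of attraction with $\alpha\kappa<1$. The critical class is described by a slowly varying truncated moment and is larger than the corresponding classical domain of attraction. The supercritical class is given by $\kappa>1/2$ and a finite moment of order $1/\kappa$. We also give a necessary and sufficient condition for convergence in law at a single time, and we show that it is strictly weaker.
\end{abstract}

\noindent{\bf Keywords:} Reinforced random walks, preferential attachment, domains of attraction, stable processes, branching processes.\newline
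{\bf AMS Subject Classification:} 60G50; 60G52; 60F17; 60J80.

\section{Introduction}
Random walks that copy their own past are among the simplest processes in which long memory changes the scaling exponent. The basic mechanism goes back to Simon~\cite{Si}. With probability $p$ the walker repeats a uniformly chosen earlier step, and otherwise it makes an independent step. Symmetric $\pm1$-steps give the Elephant Random Walk (ERW) of Sch\"utz and Trimper~\cite{ScTr}. Isotropic stable steps give the Shark Random Swim (SRS) of Businger~\cite{Bu}.

Baur~\cite{Ba} replaced the uniform choice by a weighted one, in which a selected time gains an additional weight $b\geq0$. In the \emph{memory-reinforced} walk the gain occurs only when the step is repeated. In the \emph{strongly memory-reinforced} walk it always occurs. For $\pm1$-steps he proved functional limit theorems in both models. For isotropic stable steps he treated the second model, and obtained finite-dimensional limits in three regimes. He left open the first model with stable steps, the extension to domains of attraction, and the question whether the superdiffusive limits are non-Gaussian.

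Laulin~\cite{La} refined the results on the strongly reinforced ERW by martingale methods. The later work on general steps that is closest to ours concerns $b=0$. For square-integrable steps, invariance principles are due to Bertoin~\cite{Be3} and to Bertenghi and Rosales-Ortiz~\cite{BR}; see also Aguech et al.~\cite{Ag}. Reinforced skeletons of L\'evy processes are studied in~\cite{Be1,Ro}. Bertoin~\cite{Be2} proved limit theorems for $S_n$ with heavy-tailed real steps away from criticality. Hu and Dong~\cite{HuDo} proved a subcritical limit theorem, at one time, for steps attracted to a symmetric stable law. All these results give sufficient conditions.

Here we give necessary and sufficient conditions, for both models, all parameters and all step laws on $\R^d$. The finite-dimensional laws of the walk converge after centering and scalar normalization if and only if the step $\xi$ belongs to one of three explicit classes, and then the whole path converges (Theorems~\ref{thm:main} and~\ref{thm:converse}). This settles the three questions above. Convergence at a single time has a different answer: it holds if and only if $N_*\xi$ lies in a stable domain of attraction, where $N_*$ is the number of occurrences of a typical fresh step (Theorem~\ref{thm:one}). The two criteria differ already for the uniform memory (Proposition~\ref{prop:example}). To our knowledge, the necessity statements, the critical class and the optimal supercritical moment condition are new even for $b=0$.

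Several tools come from earlier work. The description of the walk by clusters is due to K\"ursten~\cite{Ku}. The embedding in continuous time goes back to Athreya and Karlin~\cite{AK}, and was applied to such clusters in~\cite{BeBr,Bu,Ba}. Bounding the ages of the clusters by deterministic times is an idea of~\cite{Bu,Ba}, and a discrete version of our pair of martingales appears in~\cite{La}. The main additional ingredient is a comparison of the walk with an i.i.d.\ sum that requires no regularity of the step law.

Section~\ref{sec:model} defines the model and Section~\ref{sec:results} states the results. Section~\ref{sec:clusters} contains the estimates on clusters, from which the theorems are derived in Section~\ref{sec:proofs}. Some remaining questions are listed in Section~\ref{sec:persp}. The appendix proves a lemma on branching processes.

We write $C,c$ for positive constants that may change from line to line, and $f\asymp g$ if $cg\leq f\leq Cg$. The symbols $O_\P$ and $o_\P$ have their usual meaning, $'$ denotes transposition, and $D([0,\infty))$ carries the Skorokhod $J_1$-topology.

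\section{Random walks with reinforced memory}\label{sec:model}
Fix $p\in(0,1)$ and $b,\beta\geq0$, and put $q=1-p$. Let $\xi,\xi_1,\xi_2,\ldots$ be i.i.d.\ in $\R^d$. Each time receives weight one when its step is made. The first step is $\zeta_1=\xi_1$. At time $n\geq2$, a time $I_n<n$ is drawn with probability proportional to the current weights. Then, independently:
\begin{itemize}
\item with probability $p$, we set $\zeta_n=\zeta_{I_n}$, and the weight of $I_n$ grows by $b$;
\item with probability $q$, the time $n$ is \emph{fresh}: $\zeta_n$ is the first of the $\xi_i$ not yet used, and the weight of $I_n$ grows by $\beta$.
\end{itemize}
Set $S_0=0$ and $S_n=\zeta_1+\dots+\zeta_n$, and let $\cF_n$ be the history up to time $n$. Put
\[
\mu=p(b+1)+q\beta,\qquad\lambda=\mu+q,\qquad\kappa=\mu/\lambda\in(0,1),\qquad\rho=1/\kappa .
\]
The memory-reinforced walk is the case $\beta=0$, with $\kappa=(b+1)p/(bp+1)$. The strongly memory-reinforced walk is the case $\beta=b$, with $\kappa=(b+p)/(b+1)$.

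The $i$th \emph{cluster} is the set of times whose step is $\xi_i$ or a copy of it. Let $N_i(n)$ be its size and $Y_i(n)$ its total weight at time $n$. These variables are independent of $(\xi_i)$, so each $\zeta_n$ has the law of $\xi$. We have
\begin{equation}\label{eq:rep}
S_n=\sum_iN_i(n)\xi_i,\qquad\sum_iN_i(n)=n .
\end{equation}
The total weight $K_n=\sum_iY_i(n)$ is a random walk with bounded increments of mean $\lambda$, and $n\leq K_n\leq Cn$.

A law is called \emph{non-degenerate} if it is not a Dirac mass. \emph{Throughout, $\xi$ is non-degenerate, and it is centered if it is integrable.} The second convention costs nothing, since adding a constant $c$ to $\xi$ adds $nc$ to $S_n$.

The limits are expressed through the \emph{cluster process} $(\sN(t),\sY(t))$, which starts from $(1,1)$. In state $(k,y)$, an event occurs at rate $y$. With probability $p$ it leads to $(k+1,y+b+1)$. Otherwise it is called fresh and leads to $(k,y+\beta)$. We set $\sN(t)=\sY(t)=0$ for $t<0$. Let $N_*$ be the value of $\sN$ at an independent exponential time of rate $\lambda$; we take $N_*$ independent of $\xi$. By Lemma~\ref{lem:basic}, the limit $Z=\lim_t\e^{-\mu t}\sN(t)$ exists, and
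\begin{equation}\label{eq:tail}
\E[N_*]=1/q,\qquad\P(N_*\geq k)\sim c_*k^{-\rho},\qquad c_*:=\E[Z^\rho]\in(0,\infty).
\end{equation}

We recall some classical facts; see~\cite[Chapter XVII]{Fe} and~\cite[Chapter 8]{MS}. Let $X,X_1,X_2,\ldots$ be i.i.d. If $(X_1+\dots+X_n-c_n)/a_n$ has a non-degenerate limit in law, then the limit is $\alpha$-stable for some $\alpha\in(0,2]$, the sequence $(a_n)$ is regularly varying with index $1/\alpha$, and we write $X\in\DA(\alpha)$.

For $\alpha<2$, we have $X\in\DA(\alpha)$ if and only if $\P(|X|>x)$ is regularly varying with index $-\alpha$ and the law of $X/|X|$ given $|X|>x$ converges as $x\to\infty$. The limiting L\'evy measure is then $\lim n\P(X/a_n\in\cdot)$. A centered $X$ belongs to $\DA(2)$ if and only if the matrix $\E[XX';|X|\leq x]$ has a slowly varying trace and converges after division by its trace. The limiting covariance is then $\lim na_n^{-2}\E[XX';|X|\leq a_n]$.

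If $X\in\DA(\alpha)$, then $X$ has all moments of order less than $\alpha$. One may take $c_n=n\E[X;|X|\leq a_n]$. For $\alpha>1$ one may also take $c_n=n\E[X]$, which gives a centered limit. Finally, if $r>\alpha$ or $r=2$,
\begin{equation}\label{eq:DA}
\sup_n n\E\big[(|X|/a_n)^r\wedge1\big]<\infty,\qquad\lim_{L\to\infty}\sup_nn\P(|X|>La_n)=0 .
\end{equation}

\section{Scaling limits}\label{sec:results}
For $\kappa>1/2$, define a function and a probability measure on the unit sphere by
\[
\ell(x)=\E\big[|\xi|^\rho;|\xi|\leq x\big],\qquad\sigma_x=\ell(x)^{-1}\,\E\big[|\xi|^\rho;|\xi|\leq x,\ \xi/|\xi|\in\cdot\,\big].
\]
For $\kappa=1/2$, define instead
\[
\ell(x)=\E\big[|\xi|^2\ln_+(x/|\xi|)\big],\qquad\Sigma_x=\ell(x)^{-1}\,\E\big[\xi\xi'\ln_+(x/|\xi|)\big].
\]
The three classes of step laws are the following.
\begin{description}
\item[(Sub)] $\xi\in\DA(\alpha)$ for some $\alpha\in(0,2]$ with $\alpha\kappa<1$.
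\item[(Crit)] $\kappa\geq1/2$, the function $\ell$ is slowly varying and unbounded, and $\sigma_x$ (respectively $\Sigma_x$) has a limit $\sigma$ (respectively $\Sigma$) as $x\to\infty$.
\item[(Sup)] $\kappa>1/2$ and $\E[|\xi|^{1/\kappa}]<\infty$.
\end{description}
Under (Crit), let $\cL$ be the centered $\rho$-stable L\'evy process with L\'evy measure $qc_*\rho y^{-\rho-1}\dd y\,\sigma(\dd z)$ in polar coordinates if $\kappa>1/2$, and the Brownian motion with covariance $2qc_*\Sigma$ if $\kappa=1/2$. Whenever a sequence $(a_n)$ is given, we write $m_n=\E[\xi;|\xi|\leq a_n]$.

\begin{thm}\label{thm:main}
Let $p\in(0,1)$ and $b,\beta\geq0$. The following hold as $n\to\infty$.
\begin{itemize}
\item[a)] \textsc{Subcritical case.} Assume {\rm(Sub)}. Choose $a_n$ such that $(\xi_1+\dots+\xi_n-nm_n)/a_n$ has a non-degenerate limit in law, with characteristic function $\e^\psi$. Then, in $D([0,\infty))$,
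\[
\Big(\frac{S_{\lfloor nt\rfloor}-\lfloor nt\rfloor m_n}{a_n},\,t\geq0\Big)\tod\cX,
\]
where $\cX$ is the $\alpha$-stable process given by
\begin{equation}\label{eq:X}
\E\Big[\e^{\ii\sum_j\theta_j\cdot\cX(t_j)}\Big]=\exp\Big(q\int_0^\infty\E\Big[\psi\Big(\sum_j\sN\big(\lambda^{-1}\ln(t_j/u)\big)\theta_j\Big)\Big]\dd u\Big).
\end{equation}
\item[b)] \textsc{Critical case.} Assume {\rm(Crit)}. Choose $a_n\to\infty$ with $a_n^\rho\sim n\ell(a_n)$. Then, in $D([0,\infty))$,
\[
\big(S_{\lfloor nt\rfloor}/a_n,\,t\geq0\big)\tod\big(t^\kappa\cL(1),\,t\geq0\big).
\]
Moreover, put $u_n=a_n/n^\kappa$, and let $n_1<\dots<n_l$ depend on $n$ in such a way that $(u_{n_j}/u_n)^\rho\to t_j$, where $0<t_1<\dots<t_l<\infty$. Then
\begin{equation}\label{eq:multi}
\Big(\frac{S_{n_j}}{n_j^\kappa u_n}\Big)_{j\leq l}\tod\big(\cL(t_j)\big)_{j\leq l}.
\end{equation}
\item[c)] \textsc{Supercritical case.} Assume {\rm(Sup)}, and let $\hat Z_i=\lim_nN_i(n)/n^\kappa$. The series $W=\sum_i\hat Z_i\xi_i$ converges almost surely, its sum is non-degenerate, and
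\[
S_{\lfloor nt\rfloor}/n^\kappa\longrightarrow t^\kappa W\qquad\text{almost surely, locally uniformly in }t.
\]
If $\xi$ is bounded, then $\P(|W|>x)\leq C\exp(-cx^{1/(1-\kappa)})$, so $W$ is not Gaussian.
\end{itemize}
\end{thm}

No other step law admits a scaling limit.

\begin{thm}\label{thm:converse}
Suppose that, for some $a_n>0$ and $c_n(t)\in\R^d$, the finite-dimensional laws of $((S_{\lfloor nt\rfloor}-c_n(t))/a_n,\,t>0)$ converge, and that the limit is non-degenerate at $t=1$. Then one of {\rm(Sub)}, {\rm(Crit)} and {\rm(Sup)} holds. Moreover, {\rm(Sup)} holds as soon as $(S_n-c_n)/n^\kappa$ is tight for some $c_n$.
\end{thm}

\begin{remark}
Every $\xi\in\DA(\alpha)$ is covered by Theorem~\ref{thm:main}. If $\alpha\kappa>1$, then (Sup) holds. If $\alpha\kappa=1$, then (Sup) holds when $\alpha<2$ and $\E[|\xi|^\alpha]<\infty$, and Karamata's theorem gives (Crit) otherwise. The critical class also contains laws that belong to no domain of attraction. For $\kappa>1/2$, an example is the symmetric law with $\P(|\xi|=2^j)$ proportional to $2^{-j\rho}$, $j\geq1$, for which $\ell(x)\sim c\ln x$.
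\end{remark}

\begin{remark}
For $\beta=b$ and isotropic stable steps, \eqref{eq:X} is the limit in \cite[Theorem 4.1]{Ba}. The choice $n_j=\lfloor n^{t_j}\rfloor$ in \eqref{eq:multi} gives \cite[Theorem 4.2]{Ba}, and part c) strengthens \cite[Theorem 4.3]{Ba} to almost sure convergence. The last assertion of c) shows that the superdiffusive limits of both reinforced ERWs are non-Gaussian. For the ordinary ERW this is due to Bercu~\cite{Bercu}, and precise tails are given in~\cite{GLRS}.
\end{remark}

\begin{remark}
For $\rho<2$, one cannot upgrade \eqref{eq:multi} to $J_1$-convergence. Take isotropic $\rho$-stable steps. With probability bounded away from zero, there is a fresh time $j\in[\sqrt n,n/2]$ with $|\zeta_j|>(j\ln n)^\kappa$. Since $K_k\leq Ck$, the first such step is repeated by time $2j$ with conditional probability bounded away from zero. The path $t\mapsto S_{\lfloor n^t\rfloor}/(n^t\ln n)^\kappa$ then has two jumps of size at least $2^{-\kappa}$ within time $\ln2/\ln n$, which excludes tightness.
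\end{remark}

We turn to convergence at a single time.

\begin{thm}\label{thm:one}
There exist $a_n>0$ and $c_n\in\R^d$ such that $(S_n-c_n)/a_n$ has a non-degenerate limit in law if and only if $N_*\xi\in\DA(\alpha)$ for some $\alpha\in(0,2]$. If {\rm(Sup)} fails and $X_1,X_2,\ldots$ are i.i.d.\ copies of $N_*\xi$, then $(S_n-c_n)/a_n$ converges to a given non-degenerate law if and only if $(X_1+\dots+X_{\lfloor qn\rfloor}-c_n)/a_n$ does.
\end{thm}

\begin{prop}\label{prop:example}
Let $b=\beta=0$ and $p=1/2$. There exist $\alpha\in(0,2)$ and a symmetric real step $\xi$ such that $S_n/n^{1/\alpha}$ converges to a non-degenerate $\alpha$-stable law, although $\xi$ belongs to no domain of attraction and satisfies none of {\rm(Sub)}, {\rm(Crit)} and {\rm(Sup)}.
\end{prop}

\section{Clusters in continuous time}\label{sec:clusters}
\subsection{The embedding}
Let $(\sN_i,\sY_i)$, $i\geq1$, be i.i.d.\ cluster processes, independent of the $\xi_i$. Let $\cG$ be the $\sigma$-field generated by them and their events. Start the first process at time $T_1=0$. Each fresh event in a running process starts the next one. The starting time $T_i$ of the $i$th process depends only on the first $i-1$ processes.

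Put $\tau_1=0$, and let $\tau_{n+1}$ be the time of the $n$th event in the whole system. The next event falls in a given cluster with probability proportional to its weight. We may therefore assume that
\[
N_i(n)=\sN_i(\tau_n-T_i),\qquad Y_i(n)=\sY_i(\tau_n-T_i).
\]
The total weight at time $t$ has mean $\e^{\lambda t}$. Hence, for measurable $h\geq0$,
\begin{equation}\label{eq:mto}
\E\Big[\sum_ih(T_i)\Big]=h(0)+q\int_0^\infty h(u)\e^{\lambda u}\dd u .
\end{equation}
The next lemma is proved in the appendix.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[a)] Almost surely, $\tau_n-\lambda^{-1}\ln n$ and $T_i-\lambda^{-1}\ln(i/q)$ converge to the same finite limit $\tau_*$.
\item[b)] Almost surely, $\e^{-\mu t}\sN(t)\to Z\in(0,\infty)$. We have $\sN\leq\sY$, the variable $\sup_t\e^{-\mu t}\sY(t)$ has moments of all orders, and
\[
\E\Big[\sup_{t\geq s}|\e^{-\mu t}\sN(t)-Z|^2\Big]\leq C\e^{-\mu s},\qquad s\geq0.
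\]
\item[c)] The relations \eqref{eq:tail} hold.
\end{itemize}
\end{lemma}
We write $Z_i$ for the limit $Z$ of the $i$th process. By the lemma, $\hat Z_i=\e^{\mu(\tau_*-T_i)}Z_i$ exists and is positive.

\subsection{Cluster sizes}
Put $R_n(k)=\#\{i:N_i(n)\geq k\}$ and $\pi(k)=q\P(N_*\geq k)$.

\begin{lemma}\label{lem:count}
\begin{itemize}
\item[a)] For every $\ve>0$ there are $A<\infty$ and an event $E$ with $\P(E)\geq1-\ve$ such that, for all $n\geq A$ and $k\geq1$,
\begin{gather}
\E[R_n(k);E]\leq An\pi(k),\label{eq:upper}\\
\E\big[|R_n(k)-n\pi(k)|;E\big]\leq\ve n\pi(k)+A\min\{1,n\pi(k)\}.\label{eq:lln}
\end{gather}
In particular, $\max_iN_i(n)=O_\P(n^\kappa)$.
\item[b)] Let $t_1,\dots,t_l>0$, and let $k_1,\dots,k_l$ be nonnegative integers, not all zero. In probability,
\[
\frac1n\#\big\{i:N_i(\lfloor nt_j\rfloor)=k_j\ \forall j\big\}\longrightarrow q\int_0^\infty\P\big(\sN(\lambda^{-1}\ln(t_j/u))=k_j\ \forall j\big)\dd u .
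\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $s_{i,k}$ be the hitting time of $k$ by $\sN_i$, so that $\pi(k)=q\E[\e^{-\lambda s_{1,k}}]$. Define $w_{n,i}$ by $\e^{\lambda(\tau_n-T_i)}=w_{n,i}\,qn/i$. Then
\[
N_i(n)\geq k\quad\Longleftrightarrow\quad i\leq w_{n,i}\,qn\,\e^{-\lambda s_{i,k}}.
\]
Fix a small $\delta>0$. By Lemma~\ref{lem:basic}\,a), there are $L$ and an event $E$ with $\P(E)\geq1-\ve$ on which
\begin{equation}\label{eq:w}
L^{-1}\leq w_{n,i}\leq L\ \text{ for all }n,i,\qquad|w_{n,i}-1|\leq\delta\ \text{ for }n,i\geq L .
\end{equation}

a) For a constant $w$, let $R^w=\#\{i:i\leq wqn\e^{-\lambda s_{i,k}}\}$. This is a sum of independent indicators. Its mean $\E[\lfloor wqn\e^{-\lambda s_{1,k}}\rfloor]$ lies between $wn\pi(k)-1$ and $wn\pi(k)$, and its variance is at most its mean.

On $E$ we have $R_n(k)\leq R^L$. This gives \eqref{eq:upper}, and also \eqref{eq:lln} when $n\pi(k)\leq1$. For $n\geq L$ we have $R^{1-\delta}-L\leq R_n(k)\leq R^{1+\delta}+L$ on $E$. So the left side of \eqref{eq:lln} is at most
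\[
2\delta n\pi(k)+2\sqrt{2n\pi(k)}+L+1\leq3\delta n\pi(k)+C_{\delta,L}.
\]
Taking $\delta\leq\ve/3$ gives \eqref{eq:lln} when $n\pi(k)>1$. The bound on the maximum follows from \eqref{eq:upper} and \eqref{eq:tail}.

b) By inclusion and exclusion, we may replace $=k_j$ by $\geq k_j$ on both sides. Let $\Gamma_i$ be the minimum of $t_j\e^{-\lambda s_{i,k_j}}$ over the $j$ with $k_j\geq1$. The right side is then $q\E[\Gamma_1]$. On $E$ and for large $n$, the count lies between the two numbers $\#\{i:i\leq(1\pm2\delta)qn\Gamma_i\}$, up to an error $L$. These are again sums of independent indicators, and we conclude by Chebyshev's inequality.
\end{proof}

Define the nondecreasing function $H(x)=q\E[(xN_*)^2\wedge1]$, $x\geq0$. It equals $q$ for $x\geq1$. For $0<x\leq1$, \eqref{eq:tail} gives
\begin{equation}\label{eq:H}
H(x)\asymp\begin{cases}x^2&\text{if }\kappa<1/2,\\ x^2\ln(\e/x)&\text{if }\kappa=1/2,\\ x^\rho&\text{if }\kappa>1/2.\end{cases}
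\end{equation}
Since $\rho>1$, it also gives, for all $x\geq0$,
\begin{equation}\label{eq:H2}
(x\wedge1)^\rho\leq CH(x),\qquad\sum_{k\geq1}(x\wedge1)(kx\wedge1)\pi(k)\leq CH(x).
\end{equation}

\begin{cor}\label{cor:sum}
Let $\ve,A,E$ be as in Lemma~\ref{lem:count}\,a) and let $n\geq A$. For a random variable $V\geq0$, put $\Lambda=n\E[H(V)]$ and $\omega=n^\kappa\E[V\wedge1]$. Then $\omega\leq C\Lambda^\kappa$. If $f:\{0,1,\ldots\}\to\mathbb C$ satisfies $f(0)=0$ and
\[
|f(k)-f(k-1)|\leq\E[(V\wedge1)(kV\wedge1)],\qquad k\geq1,
\]
then $n\E[|f(N_*)|]\leq C\Lambda$ and $\E[\sum_i|f(N_i(n))|;E]\leq CA\Lambda$. Moreover,
\[
\E\Big[\Big|\sum_if(N_i(n))-qn\E[f(N_*)]\Big|;E\Big]\leq C(\ve\Lambda+A\omega).
\]
The constant $C$ depends only on $p,b,\beta$.
\end{cor}
\begin{proof}
The bound on $\omega$ follows from \eqref{eq:H2} and Jensen's inequality. Summation by parts gives
\[
\sum_if(N_i(n))=\sum_k(f(k)-f(k-1))R_n(k),\qquad q\E[f(N_*)]=\sum_k(f(k)-f(k-1))\pi(k),
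\]
and likewise for $|f|$. Now use \eqref{eq:upper}, \eqref{eq:lln}, \eqref{eq:H2} and $\sum_k\min\{1,n\pi(k)\}\leq Cn^\kappa$.
\end{proof}
Up to a factor $2$, the hypothesis is satisfied by $f(k)=\E[(kV)^2\wedge1]$.

\subsection{Two martingales}
Let $F$ be a measurable function with $\E[F(\xi,t)]=0$ and $\E[|F(\xi,t)|^2]\leq v(t)$, where $v$ is finite and nondecreasing. Put $\eta_i=F(\xi_i,T_i)$ and
\[
\sS(t)=\sum_i\sN_i(t-T_i)\eta_i,\qquad\sU(t)=\sum_i\sY_i(t-T_i)\eta_i .
\]
We write $S^\eta_k=\sS(\tau_k)$ and $U^\eta_k=\sU(\tau_k)$. We use the filtration in which $\xi_i$ is revealed at time $T_i$.

\begin{lemma}\label{lem:mart}
The processes $M(t)=\e^{-\mu t}\sU(t)$ and $D(t)=\sS(t)-(p/\mu)\sU(t)$ are martingales, and for $s\leq t$,
\begin{equation}\label{eq:mart}
\E\big[|D(t)|^2\big]\leq Cv(t)\e^{\lambda t},\qquad\E\big[|M(t)-M(s)|^2\big]\leq C\int_s^tv(u)\e^{(\lambda-2\mu)u}\dd u .
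\end{equation}
If $v$ is constant, then, uniformly in $n$ and $F$,
\begin{equation}\label{eq:rigid}
\max_{k\leq n}\big|S^\eta_k-(p/\mu)U^\eta_k\big|+\max_{k\leq n}\big|S^\eta_k-\e^{-\mu(\tau_n-\tau_k)}S^\eta_n\big|=O_\P(\sqrt{nv}).
\end{equation}
\end{lemma}
\begin{proof}
New marks are centered, so $\sS$ has drift $p\sU$ and $\sU$ has drift $\mu\sU$. An event in cluster $i$ changes $\sS$ and $\sU$ by at most $C|\eta_i|$, plus the norm of the new mark if there is one. The $\xi_i$ are independent of $\cG$, and events occur at mean total rate $\e^{\lambda u}$. Hence the expected sum of squared jumps during $\dd u$ is at most $Cv(u)\e^{\lambda u}\dd u$. This proves the martingale property and \eqref{eq:mart}.

Now let $v$ be constant. Doob's inequality gives $\E[\sup_{s\leq t}|D(s)|^2]\leq Cv\e^{\lambda t}$. For integers $0\leq j\leq t$, it also gives
\[
\E\Big[\sup_{(t-j-1)_+\leq s\leq t-j}\e^{2\mu s}|M(s)-M(t)|^2\Big]\leq Cv\e^{\lambda t}(j+1)\e^{-j\min\{\lambda,2\mu\}}.
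\]
Summing over $j$, we see that $\Delta=\sup_{s\leq t}|\sS(s)-(p/\mu)\e^{\mu s}M(t)|$ satisfies $\E[\Delta^2]\leq Cv\e^{\lambda t}$. On $\{\tau_n\leq t\}$, the second maximum in \eqref{eq:rigid} is at most $2\Delta$. Take $t=\lambda^{-1}\ln n+L$. By Lemma~\ref{lem:basic}\,a), $\P(\tau_n>t)$ is small uniformly in $n$ when $L$ is large.
\end{proof}

\section{Asymptotic behavior of the walk}\label{sec:proofs}
\subsection{Comparison with an i.i.d.\ sum}
For a sequence $a_n>0$, put $V_n=|\xi|/a_n$ and
\[
\Lambda_n=n\E[H(V_n)]=qn\E\big[(|N_*\xi|/a_n)^2\wedge1\big].
\]

\begin{lemma}\label{lem:tight}
If $(S_n-c_n)/a_n$ is tight, then $(\Lambda_n)$ is bounded. If $(\Lambda_n)$ is bounded, then $a_n/n^\kappa\to\infty$ or {\rm(Sup)} holds.
\end{lemma}
\begin{proof}
We use Esseen's inequality~\cite{Es}. For independent real variables $X_i$ with symmetrizations $\tilde X_i$, and any interval $J$ of length $l$,
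\[
\P\Big(\sum_iX_i\in J\Big)\leq C_0\Big(\sum_i\E\big[(\tilde X_i/l)^2\wedge1\big]\Big)^{-1/2},
\]
where $C_0$ is an absolute constant.

Choose $L$ with $\P(|S_n-c_n|\leq La_n)\geq3/4$ for all $n$. With probability at least $1/2$, the conditional probability of this event given $\cG$ is at least $1/2$. Let $\tilde\xi=\xi_1-\xi_2$ and $f_n(k)=\E[(k|\tilde\xi|/a_n)^2\wedge1]$. Apply the inequality to each coordinate of \eqref{eq:rep}, conditionally on $\cG$. We obtain a constant $C_1$ such that $\sum_if_n(N_i(n))\leq C_1$ with probability at least $1/2$.

Put $\tilde\Lambda_n=qn\E[f_n(N_*)]$. For $\ve\leq1/4$ and $n\geq A$, Corollary~\ref{cor:sum} yields
\[
\tfrac14(\tilde\Lambda_n-C_1)\leq C\big(\ve\tilde\Lambda_n+A\tilde\Lambda_n^\kappa\big).
\]
Taking $\ve$ small and using $\kappa<1$, we find that $(\tilde\Lambda_n)$ is bounded.

Note that $H(x+y)\leq2H(x)+2H(y)$, and that $H(yx)\leq y^2H(x)$ for $y\geq1$. As $\tilde\xi$ is not identically zero, $nH(y/a_n)$ is bounded for every fixed $y>0$. Choose $y$ with $\P(|\xi_2|\leq y)\geq1/2$. Then $\Lambda_n/2\leq2\tilde\Lambda_n+2nH(y/a_n)$, which proves the first claim.

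Now let $(\Lambda_n)$ be bounded. As above, $nH(1/a_n)$ is bounded, so $a_n\to\infty$. Suppose that $a_n\leq Cn^\kappa$ along a subsequence. Then \eqref{eq:H} forces $\kappa>1/2$. By \eqref{eq:H2}, $\E[|\xi|^\rho;|\xi|\leq a_n]\leq Ca_n^\rho\Lambda_n/n$, which is bounded along the subsequence. This is (Sup).
\end{proof}

We shall use twice that, for complex numbers with $|1+z_i|\leq1$,
\begin{equation}\label{eq:prod}
\Big|\prod_i(1+z_i)-\exp\sum_iz_i\Big|\leq\sum_i|z_i|^2 .
\end{equation}

\begin{prop}\label{prop:compare}
Suppose that $(\Lambda_n)$ is bounded and that $a_n/n^\kappa\to\infty$. Then, for every $\theta\in\R^d$,
\[
\E\big[\e^{\ii\theta\cdot S_n/a_n}\,\big|\,\cG\big]-\E\big[\e^{\ii\theta\cdot N_*\xi/a_n}\big]^{\lfloor qn\rfloor}\longrightarrow0\qquad\text{in probability.}
\]
\end{prop}
\begin{proof}
We first show that
\begin{equation}\label{eq:small}
\omega_n:=n^\kappa\E[V_n\wedge1]\to0,\qquad nH(|m_n|/a_n)\to0 .
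\end{equation}
The variables $n^\kappa(V_n\wedge1)$ tend to zero almost surely and are bounded in $L^\rho$ by \eqref{eq:H2}. This gives the first limit.

For the second, fix $1<r<\min\{2,\rho\}$. By \eqref{eq:H},
\begin{equation}\label{eq:mono}
H(x)\leq C(x/y)^rH(y),\qquad0<x\leq y\leq1.
\end{equation}
Put $y_n=\E[|\xi|^r;|\xi|\leq a_n]^{1/r}\leq a_n$. Since $\E[|\xi|^r;y_n/2<|\xi|\leq a_n]\geq y_n^r/2$, inequality \eqref{eq:mono} gives $nH(y_n/(2a_n))\leq C\Lambda_n$. Also $|m_n|=o(y_n)$. Indeed, if $\xi$ is integrable, then $m_n\to0$. Otherwise $y_n\to\infty$, and $|m_n|\leq L+y_n\P(|\xi|>L)^{1-1/r}$ for every $L$ by H\"older's inequality. A second application of \eqref{eq:mono} proves \eqref{eq:small}.

Now write
\[
z_n(k):=\E\big[\e^{\ii k\theta\cdot\xi/a_n}\big]-1=g_n(k)+\ii k\,\theta\cdot m_n/a_n,
\]
where $g_n(k)=\E[\e^{\ii k\theta\cdot\xi/a_n}-1-\ii k(\theta\cdot\xi/a_n)\one_{\{V_n\leq1\}}]$. Distinguishing $V_n\leq1$ from $V_n>1$, we get
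\[
|g_n(k)-g_n(k-1)|\leq C\,\E[(V_n\wedge1)(kV_n\wedge1)].
\]
So Corollary~\ref{cor:sum} applies to $g_n$. The linear terms cancel exactly, because $\sum_iN_i(n)=n=qn\E[N_*]$. Since $\omega_n\to0$ and $\ve$ is arbitrary,
\[
\sum_iz_n(N_i(n))-qn\E[z_n(N_*)]\longrightarrow0\qquad\text{in probability.}
\]

It remains to pass from sums to products. We have $|z_n(k)|\leq Ck\E[V_n\wedge1]$, so that $\max_i|z_n(N_i(n))|=O_\P(\omega_n)$. As $|z_n|\leq2$, we also have
\[
|z_n(k)|^2\leq2|z_n(k)||g_n(k)|+C\big((k|m_n|/a_n)^2\wedge1\big).
\]
Corollary~\ref{cor:sum} and \eqref{eq:small} therefore give
\[
\sum_i|z_n(N_i(n))|^2=O_\P(\omega_n\Lambda_n)+O_\P\big(nH(|m_n|/a_n)\big)=o_\P(1).
\]
Finally, $|\E[z_n(N_*)]|\leq C/n+C|m_n|/a_n=o(n^{-1/2})$, by \eqref{eq:small} and $H(x)\geq qx^2$ on $[0,1]$. Apply \eqref{eq:prod} to both products, and use that the exponential is $1$-Lipschitz on the left half-plane.
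\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Suppose first that (Sup) holds. Then $S_n/n^\kappa$ has a non-degenerate limit by Theorem~\ref{thm:main}\,c), whose proof below uses only Section~\ref{sec:clusters}. For bounded $g$, \eqref{eq:tail} and dominated convergence give
\[
x^\rho\E\big[g(\xi/|\xi|);N_*|\xi|>x\big]\longrightarrow c_*\E\big[|\xi|^\rho g(\xi/|\xi|)\big].
\]
Hence $N_*\xi\in\DA(\rho)$.

Suppose now that (Sup) fails. If one of the two sequences in the theorem has a non-degenerate limit, then $(\Lambda_n)$ is bounded, by Lemma~\ref{lem:tight} or by \eqref{eq:DA}. Thus $a_n/n^\kappa\to\infty$. By Proposition~\ref{prop:compare}, the other sequence has the same limit. Since $\lfloor qn\rfloor$ takes every positive integer value, the theorem follows.
\end{proof}

\subsection{The subcritical case}
In this subsection and the next, we use the centered marks
\begin{equation}\label{eq:eta}
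\eta_i=\big(\xi_i\one_{\{|\xi_i|\leq a_n\}}-m_n\big)/a_n,
\end{equation}
whose dependence on $n$ is suppressed. Theorem~\ref{thm:main}\,a) is a special case of the next proposition. The greater generality will be needed for the converse.

\begin{prop}\label{prop:sub}
Suppose that \eqref{eq:DA} holds for $X=\xi$ and some $r\in(1,2]$ with $r<\rho$. Suppose also that, along a subsequence, $(\xi_1+\dots+\xi_n-nm_n)/a_n$ converges to a law with characteristic function $\e^\psi$. Then $|\psi(\theta)|\leq C(1+|\theta|^r)$. Along the same subsequence,
\[
X_n(t)=\big(S_{\lfloor nt\rfloor}-\lfloor nt\rfloor m_n\big)/a_n
\]
converges in law in $D([0,\infty))$ to the process $\cX$ given by \eqref{eq:X}.
\end{prop}
\begin{proof}
All limits are taken along the subsequence.

\emph{Finite-dimensional laws.} Let $\phi_n$ be the characteristic function of $(\xi-m_n)/a_n$. Then $n(\phi_n-1)\to\psi$; see \cite[Section XVII.1]{Fe}. Since $\eta_1$ is centered,
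\begin{equation}\label{eq:dom}
n|\phi_n(\theta)-1|\leq2n\P(|\xi|>a_n)+2n|\theta|^r\E[|\eta_1|^r]\leq C(1+|\theta|^r).
\end{equation}
Fix $t_j$ and $\theta_j$, and put $T=\max_jt_j$ and $\Theta_i=\sum_jN_i(\lfloor nt_j\rfloor)\theta_j$. Given $\cG$, the conditional expectation of $\exp(\ii\sum_j\theta_j\cdot X_n(t_j))$ is $\prod_i\phi_n(\Theta_i)$.

We claim that $\sum_i(\phi_n(\Theta_i)-1)$ converges in probability to the exponent in \eqref{eq:X}. For the clusters with $N_i(\lfloor nT\rfloor)\leq L$, we use Lemma~\ref{lem:count}\,b). By \eqref{eq:dom} and \eqref{eq:upper}, the other clusters contribute at most $CA\,\E[N_*^r;N_*>L]$ in $L^1$ on $E$. The corresponding part of the integral obeys a bound of the same form. As $r<\rho$, these bounds vanish when $L\to\infty$, which proves the claim.

The same estimates give $\sum_i|\phi_n(\Theta_i)-1|=O_\P(1)$ and $\max_i|\phi_n(\Theta_i)-1|=O_\P(n^{r\kappa-1})$. By \eqref{eq:prod}, the characteristic functions converge to \eqref{eq:X}. By dominated convergence, that expression is continuous in $(\theta_j)$ and $(t_j)$. So the finite-dimensional laws converge, and the limit is continuous in probability.

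\emph{Tightness.} By Aldous' criterion (\cite{Al}, \cite[Chapter 16]{Ka}), it suffices to show that
\[
X_n(\nu_n+h_n)-X_n(\nu_n)\longrightarrow0\quad\text{in probability}
\]
for uniformly bounded stopping times $\nu_n$ and constants $h_n\to0$. Choose $T$ with $\nu_n+h_n\leq T$.

Call a step \emph{large} if its norm exceeds $a_n$. Then $X_n(t)-S^\eta_{\lfloor nt\rfloor}$ is the sum of the large steps up to time $nt$, divided by $a_n$. By \eqref{eq:DA}, their expected number is at most $Ct$, and their sizes divided by $a_n$ are tight. Hence $S^\eta_{\lfloor nT\rfloor}$ is tight. Since $n\E[|\eta_1|^2]\leq C$, \eqref{eq:rigid} gives
\begin{equation}\label{eq:U}
\max_{k\leq nT}|U_k^\eta|=O_\P(1).
\end{equation}
Similarly, outside an event of probability $C\delta$,
\[
\sup_{t\leq\delta}|X_n(t)|\leq|X_n(\delta)|+O_\P(\sqrt\delta).
\]
Since $\cX(\delta)\to0$ in probability as $\delta\to0$, it is enough to control the increment on $\{\nu_n\geq\delta\}$ for each fixed $\delta>0$.

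Put $Q_k=\sum_iY_i(k)(|\eta_i|^2+\one_{\{|\xi_i|>a_n\}})$. This sequence is nondecreasing, and $\E[Q_k]\leq Ck/n$. As $K_k\geq k$,
\begin{gather*}
\big|\E[S^\eta_{k+1}-S^\eta_k\mid\cF_k]\big|\leq|U^\eta_k|/k,\\
\E\big[|S^\eta_{k+1}-S^\eta_k|^2+\one_{\{|\zeta_{k+1}|>a_n\}}\,\big|\,\cF_k\big]\leq Q_k/k+C/n .
\end{gather*}
By \eqref{eq:U}, both right sides are $O_\P(1/n)$, uniformly in $\delta n-1\leq k\leq nT$. Their sums over the $o(n)$ steps between $n\nu_n$ and $n(\nu_n+h_n)$ thus tend to zero in probability. By Lenglart's inequality, this window contains no large step with probability tending to one, and the martingale part of the increment of $S^\eta$ tends to zero. Its drift part tends to zero by the first bound.
\end{proof}

\subsection{The critical case}
\begin{lemma}\label{lem:crit}
Suppose that $\kappa\geq1/2$ and that {\rm(Sup)} fails. Then $N_*\xi\in\DA(\rho)$ if and only if {\rm(Crit)} holds. In that case, let $a_n$ be as in Theorem~\ref{thm:main}\,b). The sum of $\lfloor qn\rfloor$ independent copies of $N_*\xi/a_n$ converges in law to $\cL(1)$, and
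\begin{equation}\label{eq:negl}
n\E[V_n^2\wedge V_n]\longrightarrow0 .
\end{equation}
\end{lemma}
\begin{proof}
Under either condition $\xi$ is integrable, and hence centered. Also $\ell$ is unbounded.

\emph{The case $\kappa>1/2$.} Put $G(y)=y^\rho\P(N_*>y)$ and
\[
\ell_*(x)=x^\rho\P(N_*|\xi|>x)=\E\big[|\xi|^\rho G(x/|\xi|)\big].
\]
We have $G(y)\asymp1\wedge y^\rho$. The function $G_0=G-c_*\one_{[1,\infty)}$ is bounded, equals $y^\rho$ on $(0,1)$, and vanishes at infinity.

Assume that $\ell$ is slowly varying. Split the values of $|\xi|/x$ into dyadic intervals. Since $\ell(2^{j+1}x)-\ell(2^jx)=o(\ell(x))$ for each $j\in\mathbb Z$, Potter's bounds \cite[Theorem 1.5.6]{BGT} and dominated convergence give, for every $\delta>0$,
\begin{equation}\label{eq:dyadic}
\E\Big[|\xi|^\rho\min\{|\xi|/x,\,x/|\xi|\}^\delta\Big]=o(\ell(x)).
\end{equation}
The choice $\delta=\min\{2-\rho,\rho-1\}$ gives \eqref{eq:negl}. For every $\ve>0$ we have $|G_0(y)|\leq\ve\one_{\{y\geq1\}}+C_\ve\min\{y,1/y\}$. So \eqref{eq:dyadic} also gives, for bounded $g$,
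\begin{equation}\label{eq:angular}
x^\rho\E\big[g(\xi/|\xi|);N_*|\xi|>x\big]=c_*\ell(x)\Big(\int g\,\dd\sigma_x+o(1)\Big).
\end{equation}
Thus $N_*\xi\in\DA(\rho)$ if and only if $\sigma_x$ converges, and \eqref{eq:angular} identifies the L\'evy measure of the limit.

It remains to show that $\ell$ is slowly varying if $\ell_*$ is. By the properties of $G_0$, there is a function $\delta(B)$, tending to zero as $B\to\infty$, such that
\[
\Big|\int_z^{Bz}G_0(y)\frac{\dd y}{y}\Big|\leq\delta(B)\big(1\wedge(Bz)^\rho\big)\ln B\qquad\text{for all }z>0.
\]
Take $z=x/|\xi|$, multiply by $|\xi|^\rho$ and take expectations. This gives
\[
\Big|\int_x^{Bx}\big(\ell_*(u)-c_*\ell(u)\big)\frac{\dd u}{u}\Big|\leq C\delta(B)\ell_*(Bx)\ln B .
\]
Since $\ell$ is monotone and $\ell_*$ is slowly varying, the upper and lower limits of $c_*\ell(x)/\ell_*(x)$ lie within $C\delta(B)$ of $1$. Hence $c_*\ell\sim\ell_*$.

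\emph{The case $\kappa=1/2$.} Now put $G(y)=\E[N_*^2;N_*\leq y]\sim2c_*\ln y$. Then $\ell_*(x)=\E[|\xi|^2G(x/|\xi|)]$ is the truncated second moment of $N_*\xi$. Let $\ell_0(x)=\E[|\xi|^2;|\xi|\leq x]$. For $B>1$,
\[
\ell_0(x)\leq\ell(\e x)-\ell(x),\qquad\ell_0(x)\leq\ell_*(Bx)/G(B).
\]
So if one of $\ell$ and $\ell_*$ is slowly varying, then $\ell_0$ is negligible with respect to it. Since $|G(y)-2c_*\ln_+y|\leq\ve\ln_+y+C_\ve\one_{\{y\geq1\}}$, we obtain in either case
\[
\E\big[N_*^2\xi\xi';N_*|\xi|\leq x\big]=2c_*\ell(x)\big(\Sigma_x+o(1)\big).
\]
This proves the equivalence and identifies the covariance. Finally, by Potter's bounds,
\[
\E\big[|\xi|^2\wedge x|\xi|\big]\leq\sum_{j\geq0}2^{1-j}\ell_0(2^jx)=o(\ell(x)),
\]
which gives \eqref{eq:negl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,b)]
We have $u_n^\rho\sim\ell(a_n)\to\infty$. By Lemma~\ref{lem:crit}, \eqref{eq:DA} and Proposition~\ref{prop:compare},
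\begin{equation}\label{eq:cond}
\E\big[\e^{\ii\theta\cdot S_n/a_n}\,\big|\,\cG\big]\longrightarrow\E\big[\e^{\ii\theta\cdot\cL(1)}\big]\qquad\text{in probability.}
\end{equation}
With the marks \eqref{eq:eta}, write $\xi_i/a_n=\eta_i+\bar\eta_i$. Since $\xi$ is centered, \eqref{eq:negl} gives
\begin{equation}\label{eq:split}
n\E[|\eta_1|^2]\to0,\qquad n\E[|\bar\eta_1|]\to0 .
\end{equation}
The second limit shows that $\max_{k\leq n}|S_k/a_n-S_k^\eta|\to0$ in $L^1$. By Lemma~\ref{lem:basic}\,a), we have $\max_{k\leq n}|\e^{-\mu(\tau_n-\tau_k)}-(k/n)^\kappa|\to0$ almost surely. Hence \eqref{eq:rigid} yields
\[
\max_{k\leq n}\big|S_k-(k/n)^\kappa S_n\big|=o_\P(a_n).
\]
Apply this at time $\lfloor nT\rfloor$. As $a_{\lfloor nT\rfloor}/a_n\to T^\kappa$, we obtain the functional convergence.

For \eqref{eq:multi}, let $n'\geq n$ depend on $n$. Let $S_{n,n'}=\sum_{i:T_i\leq\tau_n}N_i(n')\xi_i$ be the contribution to $S_{n'}$ of the clusters present at time $n$. We claim that
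\begin{equation}\label{eq:freeze}
(n/n')^\kappa S_{n,n'}-S_n=o_\P(a_n).
\end{equation}
For $T_i\leq\tau_n$, put $d_i=\e^{-\mu(\tau_{n'}-\tau_n)}N_i(n')-N_i(n)$, and put $d_i=0$ otherwise. With $s=\tau_n-T_i\geq0$,
\[
|d_i|\leq2\e^{\mu s}\sup_{t\geq s}|\e^{-\mu t}\sN_i(t)-Z_i| .
\]
On the event \eqref{eq:w}, $s$ lies between the two deterministic times $\lambda^{-1}\ln_+(L^{\pm1}qn/i)$. Lemma~\ref{lem:basic}\,b) then bounds the expectation of $d_i^2$ on that event by $C_L(n/i)^\kappa$. Summing over $i\leq n$ gives $\sum_id_i^2=O_\P(n)$, and therefore $\sum_i|d_i|=O_\P(n)$.

Conditioning on $\cG$ and using \eqref{eq:split}, we get $\sum_id_i\xi_i=o_\P(a_n)$. This implies \eqref{eq:freeze}, since $S_n=O_\P(a_n)$ and $\e^{-\mu(\tau_{n'}-\tau_n)}(n'/n)^\kappa\to1$.

Now put $X_j=S_{n_j}/(n_j^\kappa u_n)$ and $\Delta_1=X_1$. For $j\geq2$, put $\Delta_j=(S_{n_j}-S_{n_{j-1},n_j})/(n_j^\kappa u_n)$. By \eqref{eq:freeze},
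\[
X_j=\Delta_1+\dots+\Delta_j+o_\P(1).
\]
The $\Delta_j$ involve disjoint sets of clusters, so they are independent given $\cG$. By \eqref{eq:cond}, the conditional characteristic function of $X_j$ converges in probability to that of $t_j^\kappa\cL(1)$, which has the law of $\cL(t_j)$. These limits do not vanish. Taking quotients, we see that the conditional characteristic function of $\Delta_j$ converges to that of $\cL(t_j-t_{j-1})$, where $t_0=0$. This proves \eqref{eq:multi}.
\end{proof}

\subsection{The supercritical case}
\begin{proof}[Proof of Theorem~\ref{thm:main}\,c)]
We truncate each step according to its birth time. Apply Lemma~\ref{lem:mart} with
\[
F(x,t)=x\one_{\{|x|\leq\e^{\mu t}\}}-\E[\xi;|\xi|\leq\e^{\mu t}],\qquad v(t)=\E[|\xi|^2;|\xi|\leq\e^{\mu t}].
\]
Since $1<\rho<2$ and $\E[|\xi|^\rho]<\infty$, Fubini's theorem gives
\begin{equation}\label{eq:int}
\int_0^\infty v(u)\e^{(\lambda-2\mu)u}\dd u<\infty,\qquad\int_0^\infty\E[|\xi|;|\xi|>\e^{\mu u}]\e^{(\lambda-\mu)u}\dd u<\infty .
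\end{equation}
By \eqref{eq:mart}, $M$ is bounded in $L^2$, and $\sum_j\e^{-2\mu j}\E[\sup_{t\leq j}|D(t)|^2]<\infty$. Thus $\e^{-\mu t}D(t)\to0$, and $\e^{-\mu t}\sS(t)$ converges almost surely.

The variable $Z_i^*=\sup_t\e^{-\mu t}\sN_i(t)$ is independent of $T_i$. As $\xi$ is centered, \eqref{eq:mto} and \eqref{eq:int} give
\[
\E\Big[\sum_i\e^{-2\mu T_i}(Z_i^*)^2v(T_i)\Big]<\infty,\qquad\E\Big[\sum_i\e^{-\mu T_i}Z_i^*|\xi_i-\eta_i|\Big]<\infty .
\]
Given $\cG$, the $\eta_i$ are independent and centered. The first bound therefore shows that $\sum_i\e^{-\mu T_i}Z_i\eta_i$ converges almost surely. By dominated convergence, this sum is the $L^2$-limit of $\e^{-\mu t}\sS(t)$. The second bound allows termwise passage to the limit, almost surely, for the marks $\xi_i-\eta_i$. Altogether,
\[
\e^{-\mu\tau_n}S_n\longrightarrow\sum_i\e^{-\mu T_i}Z_i\xi_i\qquad\text{almost surely.}
\]
By Lemma~\ref{lem:basic}\,a), $S_n/n^\kappa\to W$, and the locally uniform convergence follows. Given $\cG$ and $(\xi_i)_{i\geq2}$, the variable $W$ is a translate of $\hat Z_1\xi_1$. So it is non-degenerate.

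Now let $\xi$ be bounded, and put $U_n=\sum_iY_i(n)\xi_i$. The argument above with $F(x,t)=x$ gives $U_n/n^\kappa\to(\mu/p)W$. Moreover,
\[
|U_n|\leq Cn,\qquad|U_{n+1}-U_n|\leq C,\qquad\E[U_{n+1}\mid\cF_n]=(1+\mu/K_n)U_n .
\]
Fix an integer $m\geq1$, and let $\nu$ be the first $j\geq m$ with $|K_j-\E[K_j]|>m^{1/4}j^{3/4}$. By Hoeffding's inequality,
\[
\P(\nu<\infty)\leq\sum_{j\geq m}2\e^{-c\sqrt{mj}}\leq C\e^{-cm}.
\]
For $m\leq j<\nu$ we have $|1/K_j-1/(\lambda j)|\leq Cm^{1/4}j^{-5/4}$. Hence, uniformly in $m\leq n\leq\nu$,
\[
\gamma_n:=\prod_{j=m}^{n-1}(1+\mu/K_j)\asymp(n/m)^\kappa .
\]
The martingale $(U_n/\gamma_n)_{n\geq m}$, stopped at $\nu$, has increments bounded by $C(m/n)^\kappa$. The squares of these bounds sum to at most $Cm$. By Azuma's maximal inequality, $\sup_{n\geq m}|U_n|/\gamma_n\leq Cm$ outside an event of probability $C\e^{-cm}$. Thus $\P(|W|>Cm^{1-\kappa})\leq C\e^{-cm}$, which is the tail bound. Since $1/(1-\kappa)>2$, no non-degenerate Gaussian law satisfies it.
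\end{proof}

\subsection{Necessity of the three conditions}
The idea is that few steps are repeated during a short time interval, so that short increments of the limit reveal the unreinforced steps.

\begin{lemma}\label{lem:incr}
In the setting of Proposition~\ref{prop:sub}, let $\Psi_h$ be the characteristic exponent of $\cX(1+h)-\cX(1)$ given by \eqref{eq:X}. Then $\Psi_h(\theta)/h\to\psi(\theta)$ as $h\downarrow0$.
\end{lemma}
\begin{proof}
Put $\Delta(u)=\sN(\lambda^{-1}\ln((1+h)/u))-\sN(\lambda^{-1}\ln(1/u))$, so that
\[
\Psi_h(\theta)=q\int_0^\infty\E[\psi(\Delta(u)\theta)]\dd u .
\]
From $q\E[N_*]=1$ we get $q\int_0^\infty\E[\Delta(u)]\dd u=h$. Therefore
\[
|\Psi_h(\theta)-h\psi(\theta)|\leq C\int_0^{1+h}\E\big[\Delta(u)^r;\Delta(u)\geq2\big]\dd u .
\]
Let $h\leq1$. Consider a cluster of initial weight $y\geq1$, and let $J$ be the number of its events during a time $\lambda^{-1}\ln(1+h)$. Its mean weight over this period is at most $Cy$, and its mean squared weight is at most $Cy^2$. Hence $\E[J]\leq Cyh$ and, by the Markov property at each event, $\E[J(J-1)]\leq C(yh)^2$. H\"older's inequality gives
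\[
\E[J^r;J\geq2]\leq\E[J]^{2-r}\big(2\E[J(J-1)]\big)^{r-1}\leq C(yh)^r .
\]
For $u\leq1$, Lemma~\ref{lem:basic}\,b) now bounds the integrand by $Ch^ru^{-r\kappa}$, which is integrable. For $1<u\leq1+h$, the integrand is at most $\E[(1+J)^r;J\geq1]$ with $y=1$, which is $O(h)$. The integral is thus $O(h^r)=o(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The last assertion follows from Lemma~\ref{lem:tight} with $a_n=n^\kappa$.

For the first, suppose that (Sup) fails. By Theorem~\ref{thm:one}, $N_*\xi\in\DA(\alpha)$ for some $\alpha$, and $a_n$ normalizes sums of $\lfloor qn\rfloor$ copies of $N_*\xi$. Since $\E[|N_*\xi|^\rho]=\infty$, we have $\alpha\leq\rho$. If $\alpha=\rho$, then Lemma~\ref{lem:crit} gives (Crit).

Let $\alpha<\rho$. Choose $r\in(1,2]$ with $r<\rho$, and with $r>\alpha$ or $r=2$. As $|\xi|\leq|N_*\xi|$, the bounds \eqref{eq:DA} hold for $X=\xi$. It follows that the variables $(\xi_1+\dots+\xi_n-nm_n)/a_n$ are tight. Their limit points are infinitely divisible.

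Let $\e^\psi$ and $\e^{\tilde\psi}$ be the characteristic functions of two limit points. By Proposition~\ref{prop:sub}, both associated processes have the finite-dimensional laws of the assumed limit, up to deterministic translations. Thus $\Psi_h(\theta)-\tilde\Psi_h(\theta)=\ii\theta\cdot e_h$ for some $e_h\in\R^d$. By Lemma~\ref{lem:incr}, $\psi-\tilde\psi$ is a purely imaginary linear function.

All limit points are therefore translates of a single law. This law is non-degenerate, because the assumed limit is non-degenerate at $t=1$. After recentering, for instance so that the arctangent of each coordinate has mean zero, the sums converge to a non-degenerate law. Since $(a_n)$ is regularly varying with index $1/\alpha$, we conclude that $\xi\in\DA(\alpha)$. This is (Sub).
\end{proof}

\subsection{An exceptional step law}
A product can have a regularly varying tail because of a zero of a Mellin transform; this mechanism is studied by Jacobsen, Mikosch, Rosi\'nski and Samorodnitsky~\cite{JMRS}. We find such a zero for $N_*$ by a method of Bohr, as used by Davenport and Heilbronn~\cite{DH}.

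\begin{proof}[Proof of Proposition~\ref{prop:example}]
Here $\lambda=1$, $\kappa=1/2$, and $\sN$ is a Yule process of rate $1/2$. Thus
\[
\P(N_*=k)=\frac4{k(k+1)(k+2)}=\frac4{k^3}-\frac{4e_k}{k^2},\qquad e_k:=\frac{3k+2}{k(k+1)(k+2)} .
\]
Let $\chi$ be Liouville's function, the completely multiplicative function equal to $-1$ at every prime. For $\operatorname{Re}s<2$, put $\Phi(s)=\E[N_*^s]$ and $\Phi_\chi(s)=\E[\chi(N_*)N_*^s]$. With $\zeta_{\rm R}$ denoting Riemann's zeta function,
\[
\Phi_\chi(s)=4\,\frac{\zeta_{\rm R}(6-2s)}{\zeta_{\rm R}(3-s)}-4\sum_k\chi(k)e_kk^{s-2}\longrightarrow-4\sum_k\chi(k)e_k\qquad(s\uparrow2).
\]
We have $\sum_ke_k=2$, while $e_1+e_4+e_6=424/420>1$ and $\chi(1)=\chi(4)=\chi(6)=1$. So the limit is negative. On the other hand, $\Phi_\chi(0)\geq2/3-1/3>0$. Hence $\Phi_\chi$ has a zero in $(0,2)$.

The logarithms of the primes are linearly independent over $\mathbb Q$. By Kronecker's theorem, there are reals $y_j$ with $k^{\ii y_j}\to\chi(k)$ for every $k$. Then $\Phi(s+\ii y_j)\to\Phi_\chi(s)$ locally uniformly. By Hurwitz's theorem, $\Phi$ has a zero $\alpha+\ii y$ with $0<\alpha<2$. Here $y\neq0$, because $\Phi$ is positive on the real axis.

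For small $\delta>0$, let $\xi$ be symmetric with
\[
\P(|\xi|>x)=x^{-\alpha}\big(1+\delta\cos(y\ln x)\big)\qquad\text{for all large }x .
\]
This tail is not regularly varying, and $\ell(x)\asymp x^{2-\alpha}$. So $\xi$ belongs to no domain of attraction and satisfies none of the three conditions. However,
\[
x^\alpha\P(N_*|\xi|>x)=\Phi(\alpha)+\delta\operatorname{Re}\big(x^{\ii y}\Phi(\alpha-\ii y)\big)+o(1)\longrightarrow\Phi(\alpha).
\]
Thus $N_*\xi$ is symmetric and lies in $\DA(\alpha)$, with normalization $n^{1/\alpha}$. Theorem~\ref{thm:one} completes the proof.
\end{proof}

\section{Generalizations and perspectives}\label{sec:persp}
Our classification concerns scalar normalizations. With matrix normalizations, different directions can belong to different regimes, and a joint description would require operator-stable laws.

Proposition~\ref{prop:example} rests on a zero of $s\mapsto\E[N_*^s]$ in the strip $0<\operatorname{Re}s<\min\{2,\rho\}$. We have not determined for which parameters such zeros exist.

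Finally, we have shown that $W$ is non-Gaussian for bounded steps, which is the setting of the question in~\cite{Ba}. For $b=0$, it is conjectured in~\cite{Ag} that this holds for all square-integrable steps. Our tail argument does not decide that conjecture.

\appendix
\section{Appendix}
\begin{proof}[Proof of Lemma~\ref{lem:basic}]
a) We have $\tau_n=\sum_{j<n}\mathbf e_j/K_j$, where the $\mathbf e_j$ are i.i.d.\ standard exponential variables independent of $(K_j)$. Since $K_j\geq j$, the series $\sum_j(\mathbf e_j-1)/K_j$ converges almost surely. Since $K_j=\lambda j+O(j^{2/3})$ almost surely, so does $\sum_j|1/K_j-1/(\lambda j)|$. Hence $\tau_n-\lambda^{-1}\ln n$ converges. The $i$th cluster appears at a step $f_i$ with $f_i\sim i/q$ almost surely, and $T_i=\tau_{f_i}$.

b) The same argument applies to a single cluster. The time of its $j$th event, minus $\mu^{-1}\ln j$, converges to a finite limit. After $j$ events its size is asymptotic to $pj$. So $\e^{-\mu t}\sN(t)$ has a finite positive limit $Z$.

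Clearly $\sN\leq\sY$. Comparison with a Yule process shows that $\sY(t)$ has moments of all orders. The process $M(t)=\e^{-\mu t}\sY(t)$ is a martingale. For integers $r\geq2$, the forward equation gives
\[
\frac{\dd}{\dd t}\E[\sY(t)^r]\leq r\mu\E[\sY(t)^r]+C_r\E[\sY(t)^{r-1}].
\]
By induction, $\E[\sY(t)^r]\leq C_r\e^{r\mu t}$. Doob's inequality then gives the moments of $\sup_tM(t)$.

The process $D=\sN-(p/\mu)\sY$ is also a martingale. The jumps of $\sN$ and $\sY$ are bounded and occur at mean rate at most $\e^{\mu t}$. Therefore
\[
\E[D(t)^2]\leq C\e^{\mu t},\qquad\E[(M(\infty)-M(s))^2]\leq C\e^{-\mu s}.
\]
Doob's inequality on unit intervals gives $\E[\sup_{t\geq s}\e^{-2\mu t}D(t)^2]\leq C\e^{-\mu s}$. Hence $Z=(p/\mu)M(\infty)$, and Doob's inequality for $M$ completes the proof of b).

c) We have $\E[\sN(t)]=1+p(\e^{\mu t}-1)/\mu$. Integrating against $\lambda\e^{-\lambda t}\dd t$ gives $\E[N_*]=1+p/q=1/q$. If $s_k$ is the hitting time of $k$ by $\sN$, then
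\[
k^\rho\,\P(N_*\geq k)=\E\big[(\e^{-\mu s_k}\sN(s_k))^\rho\big]\longrightarrow\E[Z^\rho]
\]
by b) and dominated convergence.
\end{proof}

\end{document}
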